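\documentclass[leqno]{article}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\N{{\mathbb N}}
\def\dif{\partial}
\def\la{\lambda}
\def\La{\Lambda}
\def\cV{{\mathcal V}}
\def\cA{{\mathcal A}}
\def\cB{{\mathcal B}}
\def\cR{{\mathcal R}}
\def\cL{{\mathcal L}}
\def\dist{{\rm dist}}
\def\qed{\hfill$\Box$\par\medskip}

\begin{document}

\title{On the Cauchy problem for differential operators with double characteristics, nonexistence of a general Levi condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that $C^{\infty}$ well-posedness of the Cauchy problem for hyperbolic operators with double characteristics is neither determined by the principal and subprincipal symbols nor decidable, even for polynomial coefficients. For every $m\geq 2$ we construct an operator $P$ of order $m$, with at most double characteristics, such that the problem is well-posed for $P$ and ill-posed for $P+c$ for every constant $c\neq 0$. We then turn to second order operators which satisfy the Ivrii-Petkov-H\"ormander condition on a nondegenerate double characteristic manifold without tangent bicharacteristics. When the spectral structure of the Hamilton map changes, the growth of solutions can reproduce the growth of the integer zeros of any given polynomial. Hence one such operator is well-posed in every Gevrey class but not in $C^{\infty}$, and no algorithm decides $C^{\infty}$ well-posedness in this class.
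\end{abstract}

\section{Introduction}

Let $P$ be a differential operator of order $m$ whose principal symbol $p$ is hyperbolic with respect to the time variable $t$, with at most double characteristics. Denote by $\Sigma$ the set of double characteristics, by $F_p$ the Hamilton map and by $P_{sub}$ the subprincipal symbol. The basic problem is to find the Levi condition, that is, a necessary and sufficient condition for the Cauchy problem to be $C^{\infty}$ well-posed.

If $F_p$ has non-zero real eigenvalues everywhere on $\Sigma$, no condition is needed (see \cite{Ni3}). At a point of $\Sigma$ where it has none, the Ivrii-Petkov-H\"ormander condition
\begin{equation}
\label{eq:IPH}
{\mathsf{Im}}\,P_{sub}=0,\qquad |{\mathsf{Re}}\,P_{sub}|\leq {\rm Tr}^{+}F_p
\end{equation}
is necessary (\cite{IP,Ho1}). Sufficiency has mostly been studied under two assumptions:
\begin{gather}
\label{eq:exact}
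\text{$\Sigma$ is a manifold and the Hessian of $p$ has rank ${\rm codim}\,\Sigma$ on $\Sigma$},\\
\label{eq:rank}
\text{the symplectic form has constant rank on $\Sigma$}.
\end{gather}
Here one must also take into account bicharacteristics tangent to $\Sigma$ (\cite{BN1,Ni3,Ni4}) and changes of the spectral type of $F_p$ (\cite{BPP,Ni2,BN2,BN3}). Our starting point is Nishitani's paper \cite{Ni2}, which treats a simple transition between effective and non-effective characteristics in two space dimensions. There tangent bicharacteristics are excluded, and a strict form of Melrose's extension \cite{Me} of \eqref{eq:IPH} is imposed. The conclusion is well-posedness in all Gevrey classes; $C^{\infty}$ is not reached.

These works suggest three questions about a general theory for analytic coefficients.
\begin{description}
\item{(I)} Is $C^{\infty}$ well-posedness determined by $p$ and $P_{sub}$, or at least by a fixed number of the leading homogeneous terms of $P$?
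\item{(II)} Does well-posedness in all Gevrey classes imply $C^{\infty}$ well-posedness?
\item{(III)} Is there any Levi condition that can be checked from the coefficients?
\end{description}
We answer all three in the negative.

We first fix the terminology. Let $\gamma^{(s)}$, $s>1$, be the Gevrey class of order $s$. The Cauchy problem for $P$ is {\it well-posed} in $C^{\infty}$ (in $\gamma^{(s)}$) if there is a neighborhood $\Omega$ of the origin such that
\[
Pu=f\ \text{in}\ \Omega,\qquad D_t^ju=u_j\ \text{on}\ \Omega\cap\{t=0\},\quad j<m
\]
has a solution in that class for all globally defined $f$, $u_j$ in that class. Our coefficients are polynomials, so local uniqueness holds by Holmgren's theorem. We use the word {\it ill-posed} in a strong sense: there are data $u_j$ in the class for which the problem with $f=0$ has no $C^m$ solution in any neighborhood of the origin.

\begin{thm}
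\label{thm:A}
There is $\kappa>0$, given by \eqref{eq:kappa}, such that the Cauchy problem for
\begin{equation}
\label{eq:model}
P=-D_t^2+2\kappa x^3D_tD_y+D_x^2+x^6D_y^2-5x^2D_y,\qquad (t,x,y)\in\R^3
\end{equation}
is well-posed in $C^{\infty}$, while for every $c\in\C\setminus\{0\}$ the Cauchy problem for $P+c$ is ill-posed in $C^{\infty}$. More precisely, the latter is well-posed in $\gamma^{(s)}$ for $s<8$ and ill-posed in $\gamma^{(s)}$ for $s>8$.
\end{thm}

For \eqref{eq:model} we have $\Sigma=\{\tau=\xi=x=0\}$, which satisfies \eqref{eq:rank}, and $F_p^2=0$, $P_{sub}=0$ on $\Sigma$. Along a null bicharacteristic outside $\Sigma$ the variable $\tau$ is a non-zero constant, so none reaches $\Sigma$. Of the geometric assumptions above, only the rank condition in \eqref{eq:exact} fails. The dimension cannot be lowered, because the Levi condition of \cite{Ni1} for analytic second order operators in two independent variables does not involve the zero order term.

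Terms arbitrarily far below the principal part can be decisive.

\begin{thm}
\label{thm:B}
For every $m\geq 2$ there is a hyperbolic operator $P$ of order $m$ in $\R^{8m-11}$, with polynomial coefficients and at most double characteristics near the origin, such that the Cauchy problem for $P+c$ is well-posed in $C^{\infty}$ for $c=0$ and ill-posed in $C^{\infty}$ for every $c\in \C\setminus\{0\}$.
\end{thm}

We next keep \eqref{eq:exact} and drop \eqref{eq:rank}. Let ${\mathcal P}$ be the class of formally self-adjoint second order hyperbolic operators whose symbols are polynomials with rational coefficients, independent of $t$, and which have the following properties near the origin:
\begin{itemize}
\item \eqref{eq:IPH} and \eqref{eq:exact} hold;
\item $F_p$ has no non-zero real eigenvalue and ${\rm Ker}F_p^2\cap{\rm Im}F_p^2=\{0\}$ on $\Sigma$;
\item no null bicharacteristic outside $\Sigma$ has a limit point on $\Sigma$.
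\end{itemize}
For $Q\in\Z[\ell_1,\ldots,\ell_k]$ put
\[
G(R)=\max\{|\ell_1|\mid \ell\in\Z^k,\ Q(\ell)=0,\ |\ell|\leq R\},\qquad
\vartheta=\limsup_{R\to\infty}\frac{\log(1+G(R))}{\log R}
\]
with $\max\emptyset=0$, so that $0\leq\vartheta\leq 1$.

\begin{thm}
\label{thm:C}
Let $q\geq\max(1,\deg Q)$ be an integer and $N=40(q+2)$. The operator $P_Q$ in $\R^{4k+12}$ defined by \eqref{eq:PQ} belongs to ${\mathcal P}$, and its Cauchy problem is
\begin{description}
\item{\rm(i)} well-posed in $C^{\infty}$ if $G(R)=O(\log R)$, and ill-posed in $C^{\infty}$ otherwise,
\item{\rm(ii)} well-posed in $\gamma^{(s)}$ if $s\vartheta<N$, and ill-posed in $\gamma^{(s)}$ if $s\vartheta>N$.
\end{description}
\end{thm}

\begin{cor}
\label{cor:gap}
There is $P\in{\mathcal P}$ in $\R^{28}$ whose Cauchy problem is well-posed in $\gamma^{(s)}$ for every $s>1$ and ill-posed in $C^{\infty}$.
\end{cor}

\begin{cor}
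\label{cor:undec}
In some fixed dimension, no algorithm decides from the coefficients of $P\in{\mathcal P}$ whether its Cauchy problem is well-posed in $C^{\infty}$.
\end{cor}

For hypoellipticity and local solvability it is known that terms below the subprincipal symbol can matter (\cite{St,PP}). We know of no earlier instance for the hyperbolic Cauchy problem with double characteristics. With $C^{\infty}$ coefficients the behavior in Corollary \ref{cor:gap} occurs in the example of Colombini and Spagnolo (\cite{CS,CJS}). There it comes from infinitely many oscillations of a coefficient, which analyticity excludes. Hilbert's tenth problem was applied to power series solutions of partial differential equations in \cite{DL}.

\begin{rem}\rm
None of our examples satisfies both \eqref{eq:exact} and \eqref{eq:rank}, and for \eqref{eq:model} and $P_Q$ equality holds in \eqref{eq:IPH} over the origin. We therefore make no claim about the $C^{\infty}$ version of the theorem of \cite{Ni2}, or about Melrose's conjecture, which concerns necessity.
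\end{rem}

\section{Idea of the proofs}

All our second order operators have the form
\begin{equation}
\label{eq:form}
P=-D_t^2+2VD_tD_y+\sum_{j=1}^d(D_j-a_jD_y)^2+WD_y^2+bD_y+c
\end{equation}
where $x\in\R^d$, $D_j=-i\dif/\dif x_j$, $y\in\R$ and $c\in\C$. The coefficients $V$, $a_j$, $W\geq 0$, $b$ are real polynomials in $(x,z)$. Here $z$ denotes further space variables in which there is no differentiation; they are absent in Sections 3--5. Let $P_{\eta}$ be obtained by replacing $D_y$ by $\eta\in\R$. For fixed $(\eta,z)$ this is the wave operator in $(t,x)$ plus lower order terms. Its Cauchy problem thus has global smooth solutions, which depend smoothly on $z$ and propagate with speed $1$. We write $(\cdot,\cdot)$, $\|\cdot\|$ for the inner product and norm of $L^2(\R^d_x)$.

For Theorems \ref{thm:A} and \ref{thm:B} we choose homogeneous coefficients, so that a dilation turns $P_{\eta}$ into one quadratic pencil $K+2\tau V-\tau^2$. The conserved energy has $k$ negative directions. We arrange that all of them are used up by one Jordan chain of length $2k+2$ at $\tau=0$. Solutions then grow only polynomially, but a perturbation of size $\epsilon$ creates non-real frequencies of size $\epsilon^{1/(2k+2)}$. This is a degenerate case of gyroscopic stabilization, and the counting of negative directions goes back to Pontryagin \cite{Po}.

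For Theorem \ref{thm:C} we take $P_{\eta}=-D_t^2+A_{\eta}$ with a magnetic Schr\"odinger operator $A_{\eta}$. It confines a particle to thin rings, whose energies measure the distance of the enclosed fluxes to the integers (the Aharonov-Bohm effect). The fluxes depend on $z$. We arrange that $A_{\eta}$ can be very negative only if they lie close to an integer zero of $Q$.

The next two lemmas reduce everything to the growth in $\eta$ of solutions of $P_{\eta}v=0$.

\begin{lem}
\label{lem:well}
Let $P$ be of the form \eqref{eq:form}, let $\delta>0$ and let $M\geq 1$ be a nondecreasing function. Assume that for all $\eta\in\R$, $|z|\leq\delta$ and $\psi\in C_0^{\infty}(|x|<\delta)$ the solution of $P_{\eta}v=0$, $v(0)=0$, $D_tv(0)=\psi$ satisfies
\[
\|v(t)\|\leq M(|\eta|)\|\psi\|,\qquad |t|\leq\delta .
\]
Then the Cauchy problem for $P$ is well-posed in $C^{\infty}$ if $M$ has polynomial growth, and in $\gamma^{(s)}$ if $\log M(\la)=o(\la^{1/s})$ as $\la\to\infty$.
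\end{lem}
\noindent
Proof: We may assume that the Cauchy data vanish and that $f$ has compact support. Write $X=(t,x,y,z)$ and $\Xi=(\tau,\xi,\eta,\zeta)$. By the Cauchy-Kowalevsky theorem (\cite[Section 9.4]{Ho2}), the solution $U_{\Xi}$ of $PU_{\Xi}=e^{iX\cdot\Xi}$ with zero data is holomorphic and bounded by $Ce^{C|\Xi|}$ in a complex neighborhood of $0$ independent of $\Xi$. By uniqueness $e^{-i\eta y}U_{\Xi}$ is independent of $y$. By finite propagation speed its values near $0$ do not change if the right-hand side is cut off in $x$. Duhamel's formula therefore bounds the $L^2$ norm of $U_{\Xi}$ on a fixed real neighborhood of $0$ by $CM(|\Xi|)$.

Take a small ball $\Omega$ around $0$ and a small $\delta_1>0$. The function $F(w)=U_{\Xi}(\cdot+w)\in L^2(\Omega)$ is holomorphic for $|w_j|<2\delta_1$. Its norm is at most $Ce^{C|\Xi|}$ there, and at most $CM(|\Xi|)$ for real $w$. The two constants theorem in half discs, applied to one variable after another, gives
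\[
\|F(w)\|_{L^2(\Omega)}\leq CM(|\Xi|)e^{C|\Xi||{\mathsf{Im}}\,w|},\qquad |w_j|\leq\delta_1 .
\]
We apply Cauchy's inequalities with radius $\delta_1|\alpha|/(1+|\Xi|+|\alpha|)$ and then Sobolev's inequality. With a fixed $n_0$ this yields
\[
\sup_{\Omega}|\dif^{\alpha}U_{\Xi}|\leq C^{|\alpha|+1}(1+|\Xi|+|\alpha|)^{|\alpha|+n_0}M(|\Xi|).
\]
Write $f=\int e^{iX\cdot\Xi}g(\Xi)d\Xi$. Then $g$ is rapidly decreasing, and $|g|\leq Ce^{-|\Xi|^{1/s}/C}$ if $f\in\gamma^{(s)}$. Hence $u=\int U_{\Xi}\,g(\Xi)d\Xi$ is a solution in the required class.
\qed

Let $B$ be the closed unit ball in the initial hyperplane and put $|f|_s=\sup_{\alpha}\sup_B|\dif^{\alpha}f|/|\alpha|!^s$.

\begin{lem}
\label{lem:ill}
Let $P$ be of order $m$ with polynomial coefficients, and let $t=0$ be non-characteristic. If the Cauchy problem is not ill-posed in $C^{\infty}$, there are $C$, $j_0$ and a neighborhood $\Omega$ of $0$ such that
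\begin{equation}
\label{eq:apriori}
\sup_{\Omega}|u|\leq C\sum_{j<m}|D_t^ju(0)|_{C^{j_0}(B)}
\end{equation}
for all global smooth solutions of $Pu=0$. If it is not ill-posed in $\gamma^{(s)}$, the same holds with $|\cdot|_s$ in place of the $C^{j_0}$ norm.
\end{lem}
\noindent
Proof: Let ${\mathcal F}$ be $C^{\infty}(B)^m$, or the Banach space of data with finite norms $|\cdot|_s$. Let $\Omega_i=\{|t|+|X'|^2<1/i\}$, where $X'$ stands for all space variables. For $i\geq i_0$ Holmgren's theorem shows that a solution in $W^{m,\infty}(\Omega_i)$ is determined by its data. The data which have such a solution of norm at most $i$ form a closed, convex, symmetric set. By assumption these sets cover ${\mathcal F}$. By Baire's theorem one of them is a neighborhood of $0$, which gives \eqref{eq:apriori}.
\qed

In the Gevrey case we shall use data $f_{\eta}$, $\eta\geq 1$, which satisfy
\begin{equation}
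\label{eq:freq}
\sup_B|\dif^{\alpha}f_{\eta}|\leq C^{|\alpha|+1}\eta^{C}(\eta+\eta^{1/2}|\alpha|^2)^{|\alpha|}.
\end{equation}
This property is preserved under products. It implies $|f_{\eta}|_s\leq \exp(C'\eta^{1/s})$ for $s\geq 4$, because then $1/(2(s-2))\leq 1/s$.

\section{Estimates with an indefinite energy}

Let $n\geq4$ be even. Let $P$ be of the form \eqref{eq:form} with $c=0$ and without $z$, and assume
\begin{equation}
\label{eq:homog}
\left\{\begin{array}{l}
a_j,\ V,\ W,\ b\ \text{are homogeneous of degrees}\ n-1,\ n-1,\ 2n-2,\ n-2,\\
W(x)>0\ \text{for}\ x\neq 0,\qquad b\leq 0 .
\end{array}\right.
\end{equation}
Put
\[
K=\sum_j(D_j-a_j)^2+W+b,\qquad K(\tau)=K+2\tau V-\tau^2 .
\]
For $\eta>0$ and $\la=\eta^{1/n}$, the operator $P_{\eta}$ becomes $\la^2K(D_T)$ in the variables $T=\la t$ and $\la x$.

The space $\cV=\{u\in H^1\mid |x|^{n-1}u\in L^2\}$ is compactly embedded in $L^2$, and
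\begin{equation}
\label{eq:coer}
\|u\|_{\cV}^2\leq C\big((Ku,u)+C\|u\|^2\big).
\end{equation}
So $K$ is self-adjoint with form domain $\cV$ and has compact resolvent. Since $V:\cV\to L^2$ is bounded, $K(\tau)$ is a holomorphic family with constant domain (\cite[Chapter VII]{Ka}). For $k\geq 1$ consider the condition
\begin{equation}
\tag{$J_k$}
\left\{\begin{array}{l}
\text{$K$ has exactly $k$ negative eigenvalues, counted with multiplicity,}\\
\text{$0$ is a simple eigenvalue of $K$,}\\
\text{the eigenvalue $\mu(\tau)$ of $K(\tau)$ with $\mu(0)=0$ is $O(\tau^{2k+2})$.}
\end{array}\right.
\end{equation}

\begin{pro}
\label{pro:poly}
Assume $(J_k)$. Then $\mu(\tau)=-\gamma\tau^{2k+2}+O(\tau^{2k+3})$ with $\gamma>0$. Moreover the solution of $K(D_T)u=0$, $u(0)=0$, $D_Tu(0)=\psi\in C_0^{\infty}$ satisfies
\[
\|u(T)\|\leq C(|T|+|T|^{2k+1})\|\psi\|,\qquad T\in\R .
\]
\end{pro}
\noindent
Proof: For $U=(u,v)$ and $U'=(u',v')$ in $\cV\times L^2$ put
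\[
E(U,U')=(Ku,u')+(v,v'),\qquad \cA U=(v,Ku+2Vv).
\]
Then $E(\cA U,U')=E(U,\cA U')$ when all components lie in the domain of $K$. The equation reads $D_TU=\cA U$ for $U=(u,D_Tu)$.

Define $\gamma\in\R$ by the expansion of $\mu$. Let $\psi(\tau)=\sum\psi_j\tau^j$ be a holomorphic eigenfunction for $\mu(\tau)$ with $\|\psi_0\|=1$, and set $\psi_{-1}=\psi_{-2}=0$. Then
\begin{equation}
\label{eq:chain}
K\psi_j+2V\psi_{j-1}-\psi_{j-2}=
\begin{cases}0,&j\leq 2k+1,\\ -\gamma\psi_0,&j=2k+2.\end{cases}
\end{equation}
Hence $e_j=(\psi_j,\psi_{j-1})$, $0\leq j\leq 2k+1$, satisfy $\cA e_j=e_{j-1}$ with $e_{-1}=0$. In particular they are linearly independent. We have $E(\cdot,e_0)=0$, and \eqref{eq:chain} with $j=1$ and $j=2k+2$ gives
\[
E(e_{2k+1},e_1)=-(2V\psi_{2k+1}-\psi_{2k},\psi_0)=\gamma .
\]
By the symmetry of $\cA$, the number $E(e_i,e_j)$ depends only on $i+j$. Thus
\begin{equation}
\label{eq:gram}
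E(e_i,e_j)=0\quad(i+j\leq 2k+1),\qquad E(e_i,e_j)=\gamma\quad(i+j=2k+2).
\end{equation}

Let ${\mathcal N}$ be the span of $e_0,\ldots,e_k$, on which $E$ vanishes. By $(J_k)$ the form $E$ is positive definite on a subspace of codimension $k+1$. So it cannot be non-positive on a subspace of dimension $k+2$. Therefore
\begin{equation}
\label{eq:pos}
E(U,{\mathcal N})=0,\quad U\notin{\mathcal N}\quad\Longrightarrow\quad E(U,U)>0 .
\end{equation}
Taking $U=e_{k+1}$ we obtain $\gamma>0$.

Put $E_j(U)=E(U,e_j)$. We claim that
\begin{equation}
\label{eq:control}
\|v\|^2\leq C\Big(|E(U,U)|+\sum_{j=1}^{2k+1}|E_j(U)|^2\Big),\qquad U=(u,v).
\end{equation}
Adding a multiple of $e_0$ to $U$ changes neither side, so we may assume $(u,\psi_0)=0$. If \eqref{eq:control} fails, there is a sequence of such $U$, of norm $1$ in $\cV\times L^2$, along which the right-hand side tends to $0$. Let $U_*$ be a weak limit of a subsequence. The first components converge in $L^2$, so \eqref{eq:coer} gives $E(U_*,U_*)\leq 0$. Also $E_j(U_*)=0$ for all $j$. By \eqref{eq:pos} we have $U_*=\sum_{i\leq k}c_ie_i$. Applying $E_{k+2},\ldots,E_{2k+1}$ in turn and using \eqref{eq:gram}, we get $c_k=\cdots=c_1=0$. The condition $(u,\psi_0)=0$ gives $c_0=0$. Thus $\|u\|\to0$ and $E(U,U)\to 0$ along the subsequence, which contradicts \eqref{eq:coer}.

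The solution $u(T)$ is smooth with compact support in $x$. Hence $E(U,U)=\|\psi\|^2$ for all $T$, and $D_TE_j(U)=E_{j-1}(U)$ with $E_0=0$. So $E_j(U(T))$ is a polynomial in $T$ of degree at most $j-1\leq 2k$, with coefficients $O(\|\psi\|)$. Now \eqref{eq:control} gives $\|D_Tu\|\leq C(1+T^{2k})\|\psi\|$, and we integrate in $T$.
\qed

\begin{cor}
\label{cor:well}
Assume \eqref{eq:homog} and $(J_k)$. Then the Cauchy problem for $P$ is well-posed in $C^{\infty}$.
\end{cor}
\noindent
Proof: By Lemma \ref{lem:well} it suffices to show that the solution $v$ considered there satisfies
\begin{equation}
\label{eq:kernel}
\|v(t)\|\leq C\big(|t|+|\eta|^{2k/n}|t|^{2k+1}\big)\|\psi\|
\end{equation}
for all $\psi\in C_0^{\infty}(\R^d)$. For $\eta>0$ this is Proposition \ref{pro:poly} after the dilation. For $\eta\leq0$ the energy
\[
\|D_tv\|^2+\sum\|(D_j-\eta a_j)v\|^2+((\eta^2W+\eta b)v,v)
\]
is constant and all its terms are non-negative. Hence $\|v(t)\|\leq|t|\|\psi\|$.
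\qed

\section{Zero order terms}

Write $m-2=2l+\iota$ with $\iota\in\{0,1\}$ and put
\begin{equation}
\label{eq:S}
S(D_t,D_x,D_y)=(D_t-D_y)^{\iota}\prod_{j=2}^{l+1}\big(D_t^2-j^2(|D_x|^2+D_y^2)\big),
\end{equation}
so that $S=1$ when $m=2$.

\begin{pro}
\label{pro:mass}
Assume \eqref{eq:homog}, $(J_k)$ and $n(m-2)<2k$. Then the Cauchy problem for $SP+c$ is ill-posed in $C^{\infty}$ for every $c\neq0$.
\end{pro}
\noindent
Proof: Let $\eta\to+\infty$ and put
\[
\la=\eta^{1/n},\qquad \epsilon=\la^{-2}\eta^{2-m},\qquad S_{\eta}(\tau)=S(\la\tau/\eta,\la D_x/\eta,1).
\]
For $|\tau|\leq1$ the Fourier multiplier $S_{\eta}(\tau)^{-1}$ is uniformly bounded on $L^2$ and holomorphic in $\tau$. It converges strongly to the constant $S(0,0,1)^{-1}$, uniformly in $\tau$. The function
\begin{equation}
\label{eq:sol}
u=e^{i\eta y+i\la\tau t}\varphi(\la x)
\end{equation}
solves $(SP+c)u=0$ if $(K(\tau)+c\epsilon S_{\eta}(\tau)^{-1})\varphi=0$.

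For small $\tau$ and large $\eta$, the operator $K(\tau)+c\epsilon S_{\eta}(\tau)^{-1}$ has a simple eigenvalue $\mu_{\eta}(\tau)$ near $0$. It is holomorphic in $\tau$ and has an eigenfunction $\varphi=\psi(\tau)+O(\epsilon)$ in $L^2$. Pairing the eigenvalue equation with $\psi(\bar\tau)$ and using $K(\tau)^*=K(\bar\tau)$, we get
\[
\mu_{\eta}(\tau)=\mu(\tau)+c\epsilon\big(S(0,0,1)^{-1}+o(1)\big),\qquad \tau\to0,\ \eta\to\infty .
\]
By Proposition \ref{pro:poly}, $\epsilon^{-1}\mu_{\eta}(\epsilon^{1/(2k+2)}\sigma)$ converges locally uniformly in $\sigma\in\C$ to $-\gamma\sigma^{2k+2}+c/S(0,0,1)$. Since $2k+2\geq4$, this polynomial has a zero $\sigma_*$ with ${\mathsf{Im}}\,\sigma_*<0$. By Hurwitz's theorem $\mu_{\eta}$ has a zero $\tau=\epsilon^{1/(2k+2)}(\sigma_*+o(1))$. We take this $\tau$ in \eqref{eq:sol}. Then $\varphi\to\psi_0$ in $L^2$. So for every neighborhood $\Omega$ of $0$ there is $c_0>0$ such that
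\begin{equation}
\label{eq:growth}
\sup_{\Omega}|u|\geq c_0\exp\big(c_0\la^{(2k-n(m-2))/(2k+2)}\big).
\end{equation}

It remains to bound the data. Divide the differential equation in $x$ satisfied by $\varphi(\la x)$ by $\eta^m$ and use $\eta x$ as the variable. On $|x|\leq 3$ it is then uniformly elliptic, and all derivatives of its coefficients are uniformly bounded. Interior estimates give
\begin{equation}
\label{eq:data}
|\dif_x^{\alpha}(\varphi(\la x))|\leq C_{\alpha}\eta^{|\alpha|+d/2},\qquad |x|\leq 2 .
\end{equation}
Now \eqref{eq:growth} and \eqref{eq:data} contradict \eqref{eq:apriori}.
\qed

\noindent
Proof of Theorem \ref{thm:A}: Here $d=1$, $n=4$, $K=D_x^2+x^6-5x^2$ and $V=\kappa x^3$. We verify $(J_1)$. The function $\psi_0=xe^{-x^4/4}$ satisfies $K\psi_0=0$ (zero modes of such oscillators appear in \cite{GT}). It has exactly one zero. By Sturm's theorem $0$ is a simple eigenvalue and there is exactly one negative eigenvalue.

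We next solve $Kw=x^3\psi_0$. Put
\[
R(x)=\frac12\int_0^{\infty}e^{-x^2\sigma-\sigma^2/2}d\sigma .
\]
Then $0<R(x)\leq R(0)$, and an integration by parts gives $R'=2x^3R-x$. Let $f$ be the even function with $f''=2x^2R$ and $f(0)=-R(0)$. Then $xf'-f=R+x^2/2$, since both sides have the same derivative and agree at $0$. Hence $w=fe^{-x^4/4}$ satisfies
\[
Kw=\big(-f''+2x^2(xf'-f)\big)e^{-x^4/4}=x^4e^{-x^4/4}=x^3\psi_0 .
\]
Let $I_j=\int x^je^{-x^4/2}dx$, so that $I_8=5I_4/2$. From $f''\leq 2x^2R(0)$ we get $f\leq R(0)(-1+x^4/6)$. Therefore
\[
(w,x^3\psi_0)=\int x^4fe^{-x^4/2}dx\leq R(0)\Big(-I_4+\frac{I_8}{6}\Big)=-\frac{7}{12}R(0)I_4<0 .
\]
The reflection $x\to-x$ shows that $\mu$ is even. Second order perturbation theory gives
\[
\mu(\tau)=-\big(1+4\kappa^2(w,x^3\psi_0)/I_2\big)\tau^2+O(\tau^4).
\]
Thus $(J_1)$ holds if we define $\kappa>0$ by
\begin{equation}
\label{eq:kappa}
4\kappa^2=-\int x^2e^{-x^4/2}dx\Big/\int x^4f(x)e^{-x^4/2}dx .
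\end{equation}
The assertions on $C^{\infty}$ now follow from Corollary \ref{cor:well} and Proposition \ref{pro:mass}.

Let $c\neq0$, and let $v$ be as in Lemma \ref{lem:well} for $P+c$. With $\chi(t)=C(t+|\eta|^{1/2}t^3)$, Duhamel's formula and \eqref{eq:kernel} give
\[
\|v(t)\|\leq\chi(t)\|\psi\|+|c|\int_0^t\chi(t-t')\|v(t')\|dt',\qquad t\geq 0 .
\]
If $\varrho=C_1(1+|\eta|)^{1/8}$ with $C_1$ large, then $|c|\int_0^{\infty}\chi(t) e^{-\varrho t}dt\leq1/2$. Hence $\|v(t)\|\leq Ce^{\varrho|t|}\|\psi\|$, the case $t<0$ being the same. Lemma \ref{lem:well} gives well-posedness for $s<8$.

Finally, \eqref{eq:growth} now reads $\sup_{\Omega}|u|\geq c_0\exp(c_0\eta^{1/8})$. The function $g(x)=\varphi(\la x)$ solves an equation $g''=O(\eta^2)g$ in the complex disc $|x|\leq3$. By \eqref{eq:data} and Gronwall's inequality,
\[
|g(x)|\leq C\eta^Ce^{C\eta|{\mathsf{Im}}\,x|},\qquad |{\mathsf{Re}}\,x|\leq2,\quad |{\mathsf{Im}}\,x|\leq1 .
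\]
Cauchy's inequalities with radius $|\alpha|/(\eta+|\alpha|)$ show that the data of $u$ satisfy \eqref{eq:freq}. Lemma \ref{lem:ill} gives ill-posedness for $s>8$.
\qed

\section{Long Jordan chains}

To apply Proposition \ref{pro:mass} for large $m$, we need $(J_k)$ with $k$ large and $n$ fixed.

\begin{pro}
\label{pro:chain}
For every $k\geq1$ there are coefficients which satisfy \eqref{eq:homog} and $(J_k)$ with $n=8$ and $d=2k+1$.
\end{pro}

We realize the matrix pencil $-(\tau-J^*)(\tau-J)$, with $J$ a nilpotent shift, as a limit of admissible pencils. The shift is encoded by the unary clock of Kitaev \cite{KSV}. The passage from the limit to an exact example follows the transversality method of Arnold and Colin de Verdi\`ere \cite{CdV}.

\medskip
\noindent
Proof: {\it Step 1.} Put $w_j=x_{2j-1}+ix_{2j}$ for $1\leq j\leq k$, and
\[
Z_0=\dif/\dif x_d+x_d^7,\qquad Z_j=2\,\dif/\dif\bar w_j+|w_j|^6w_j .
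\]
Then
\begin{equation}
\label{eq:ZZ}
\begin{split}
Z_0^*Z_0&=D_d^2+x_d^{14}-7x_d^6,\\
Z_j^*Z_j&=(D_{2j-1}+|w_j|^6x_{2j})^2+(D_{2j}-|w_j|^6x_{2j-1})^2-8|w_j|^6 .
\end{split}
\end{equation}
The common kernel $\cB\subset L^2$ of $Z_0,\ldots,Z_k$ has the orthonormal basis
\[
u_{\alpha}=c_{\alpha}w^{\alpha}\exp\Big(-\frac18\big(x_d^8+\sum|w_j|^8\big)\Big),\qquad \alpha\in\N^k,\quad c_{\alpha}>0,
\]
where $\N=\{0,1,\ldots\}$. By the {\it matrix} of a polynomial $F$ we mean $((Fu_{\alpha},u_{\beta}))$. A polynomial $F(|w_j|^2)$ has a diagonal matrix with entries $\langle F\rangle_{\alpha_j}$, where
\[
\langle F\rangle_i=\int_0^{\infty}F(\sigma)\sigma^ie^{-\sigma^4/4}d\sigma\Big/\int_0^{\infty}\sigma^ie^{-\sigma^4/4}d\sigma .
\]
We choose three real polynomials in $\sigma$, noting that $\langle\sigma\rangle_i$ is strictly increasing in $i$ by the Cauchy-Schwarz inequality.
\begin{itemize}
\item $f$ has degree $1$, with $\langle f\rangle_0=0$ and $\langle f\rangle_1=1$.
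\item $g$ is monic of degree $2$, with $\langle g\rangle_0=\langle g\rangle_1=0$. As an orthogonal polynomial it has two positive zeros. For $i\geq2$ the difference between $\sigma^i$ and its linear interpolant at these zeros has the sign of $g$ on $\sigma>0$, by convexity. Hence $\langle g\rangle_i>0$ for $i\geq 2$.
\item $h$ has degree $1$. The matrix of $({\mathsf{Re}}\,w_j)h(|w_j|^2)$ connects only neighboring values $i$, $i+1$ of $\alpha_j$, and the entry is a positive multiple of $\langle h\rangle_{i+1}$. We choose $h$ so that this entry is $1/2$ for $i=0$ and $0$ for $i=1$.
\end{itemize}

{\it Step 2.} Put $f_j=f(|w_j|^2)$ for $1\leq j\leq k$, and $f_0=1$, $f_{k+1}=0$. For $0\leq i\leq k$ let $v_i=u_{\alpha}$ with $\alpha=(1,\ldots,1,0,\ldots,0)$ having $i$ ones. Let ${\mathcal C}$ be the span of the $v_i$, and define $J$ on ${\mathcal C}$ by $Jv_i=v_{i-1}$, $Jv_0=0$. Set
\begin{gather*}
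W_0=\sum_{j=1}^k|w_j|^{14},\qquad V_0=\sum_{j=1}^kf_{j-1}(1-f_{j+1})({\mathsf{Re}}\,w_j)h(|w_j|^2),\\
b_{\theta}=\sum_{i=0}^k(\beta_i+\theta_i)(f_i-f_{i+1})+C_1\sum_{j=1}^{k-1}(1-f_j)f_{j+1}+C_2\sum_{j=1}^kg(|w_j|^2)
\end{gather*}
with a parameter $\theta\in\R^{k+1}$. In the matrix of $V_0$ only the terms $j=i$ and $j=i+1$ act non-trivially on $v_i$. So the matrix of $2V_0$ leaves ${\mathcal C}$ invariant and equals $J+J^*$ there.

The matrix of $W_0+b_{\theta}$ is diagonal. On ${\mathcal C}$ the matrix of $f_i-f_{i+1}$ is the projection onto $v_i$, and the last two sums in $b_{\theta}$ contribute nothing. We fix the constants at $\theta=0$ in three stages. First choose the $\beta_i$ so that the entry of $W_0+b_0$ is $0$ at $v_0$ and $-1$ at $v_1,\ldots,v_k$. The second sum is at least $1$ at every other $\alpha\in\{0,1\}^k$, and we choose $C_1$ so that the entries there are at least $1$. With $C_2=0$ the entries tend to $\infty$ with $|\alpha|$, because $W_0+b_0\geq W_0/2-C$. Thus only finitely many $\alpha\notin\{0,1\}^k$ have an entry below $1$, and a large $C_2$ removes these.

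The polynomial $b_{\theta}$ is even of degree at most $4$, and $V_0$ is odd of degree at most $7$. We multiply each of their monomials by $x_d^{2i}/(x_d^{2i}u_0,u_0)$, with $i$ chosen so that $b_{\theta}$ and $V_0$ become homogeneous of degrees $6$ and $7$. This does not change their matrices, and we keep the same notation.

On ${\mathcal C}$ the matrix of $W_0+b_{\theta}+2\tau V_0-\tau^2$ is
\[
H(\tau,\theta)={\rm diag}(\theta_0,\ldots,\theta_k)-(\tau-J^*)(\tau-J).
\]
The eigenvalues of $H(0,0)$ are $-1$, with multiplicity $k$, and $0$. Let $\mu(\tau,\theta)$ be the eigenvalue near $0$. Since $\det H(\tau,0)=\pm\tau^{2k+2}$, we have $\mu(\tau,0)=O(\tau^{2k+2})$. Since $(\tau-J)\sum\tau^iv_i=\tau^{k+1}v_k$, there is a corresponding eigenvector $\sum\tau^iv_i+O(\tau^{k+1})$. Hence
\[
\dif_{\theta_i}\mu(\tau,0)=\tau^{2i}(1+O(\tau)).
\]
Let $\Phi(\theta)\in\R^{k+1}$ consist of the Taylor coefficients of $1,\tau^2,\ldots,\tau^{2k}$ in $\mu(\tau,\theta)$. We have shown that $\Phi(0)=0$ and that $\Phi'(0)$ is triangular and invertible.

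{\it Step 3.} For $L\geq1$ put
\[
H_L(\tau,\theta)=L\sum_{j=0}^kZ_j^*Z_j+W_0+b_{\theta}+2\tau V_0-\tau^2 .
\]
Let $(\tau,\theta)$ be real and small. Since $H_L\geq H_1$, the estimate \eqref{eq:coer} holds for $H_L$ uniformly in $L$. As $L\to\infty$, the $i$-th eigenvalue of $H_L$ converges to the $i$-th eigenvalue of its quadratic form restricted to $\cB\cap\cV$. Indeed, by the min-max principle it increases with $L$ and is bounded by the latter. Conversely, the first $i$ eigenfunctions are bounded in $\cV$. Along a subsequence they converge in $L^2$ to an orthonormal system in $\cB\cap\cV$, and weak lower semicontinuity gives the opposite inequality.

The restricted form is the direct sum of $H(\tau,\theta)$ and a form which is at least $1$ at $(\tau,\theta)=0$. So for large $L$ the operator $H_L(0,0)$ has $k$ eigenvalues near $-1$ and a simple one near $0$, and all others exceed $3/4$. By \eqref{eq:coer} its resolvent on the circle of radius $1/2$ is bounded from $L^2$ to $\cV$, uniformly in $L$. The difference $H_L(\tau,\theta)-H_L(0,0)$ is independent of $L$ and is $O(|\tau|+|\theta|)$ from $\cV$ to $L^2$. Hence the $(k+1)$-th eigenvalue $\mu_L(\tau,\theta)$ stays simple and extends holomorphically to a complex neighborhood of $0$ independent of $L$, with $|\mu_L|<1/2$. It converges to $\mu$ at real points, hence locally uniformly by Vitali's theorem.

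Define $\Phi_L$ from $\mu_L$ as $\Phi$ was defined from $\mu$. Then $\Phi_L\to\Phi$ in $C^1$ near $0$. By the inverse function theorem there are real $\theta_L\to0$ with $\Phi_L(\theta_L)=0$. The symmetry $x\to-x$ shows that $\mu_L$ is even in $\tau$. So $\mu_L(\tau,\theta_L)=O(\tau^{2k+2})$. Fix a large $L$ and put
\[
K=L^{-1}H_L(0,\theta_L),\qquad V=L^{-1/2}V_0 .
\]
Then $K(\tau)=L^{-1}H_L(L^{1/2}\tau,\theta_L)$ satisfies $(J_k)$. By \eqref{eq:ZZ},
\[
W=x_d^{14}+W_0/L,\qquad b=-7x_d^6-8\sum|w_j|^6+b_{\theta_L}/L,
\]
so \eqref{eq:homog} holds when $L$ is large.
\qed

\noindent
Proof of Theorem \ref{thm:B}: Take $k=4m-7$, so that $8(m-2)<2k$. Let $P'$ be the second order operator given by Proposition \ref{pro:chain}. It acts in $2k+3=8m-11$ variables. Put $P=SP'$ with $S$ as in \eqref{eq:S}.

Near the origin the two characteristic roots of $P'$ have modulus less than $2|(\xi,\eta)|$. They coincide only where $x=\xi=0$, and there they equal $0\neq\eta$. The roots of $S$ are $\pm j|(\xi,\eta)|$ with $j\geq2$, and possibly $\eta$. So the characteristics of $P$ are at most double.

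The Cauchy problem for $S$ is well-posed in $C^{\infty}$, and so is that for $P'$ by Corollary \ref{cor:well}. Solving them in succession gives well-posedness for $P$. For $c\neq0$ we apply Proposition \ref{pro:mass}.
\qed

\section{Magnetic model operators}

We turn to Theorem \ref{thm:C}. In this section inequalities between operators refer to quadratic forms on $C_0^{\infty}$. On $\R^2$ put
\[
\cL(B,U)=D_1^2+(D_2-Bx_1)^2-B+U(x_1).
\]

\begin{lem}
\label{lem:landau}
For $B>0$ and $\kappa\geq0$ we have
\[
\cL(B,2B\kappa x_1^2)\geq\max\Big(0,\ \kappa-\frac{\kappa^2}{2B}\Big),\qquad
\cL(B,\kappa x_1^4)\geq\frac1{10}\min\Big(\kappa^{1/3},\frac{\kappa}{B^2}\Big).
\]
For real $\chi\in C_0^{\infty}(\R^2)$ and $u=\chi e^{-Bx_1^2/2}$ we have
\begin{equation}
\label{eq:gauss}
(\cL(B,U)u,u)=\int(|\nabla\chi|^2+U\chi^2)e^{-Bx_1^2}dx .
\end{equation}
\end{lem}
\noindent
Proof: After Fourier transformation in $x_2$, the harmonic oscillator gives $\cL(B,\kappa x_1^2)\geq(B^2+\kappa)^{1/2}-B$. This implies the first inequality. For the second put $B_*=\max(B,\kappa^{1/3})$ and $\epsilon=1/(4B_*)$. Since $x_1^4\geq2\epsilon x_1^2-\epsilon^2$, we get
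\[
\cL(B,\kappa x_1^4)\geq\frac{2\kappa\epsilon}{(B^2+2\kappa\epsilon)^{1/2}+B}-\kappa\epsilon^2\geq\Big(\frac16-\frac1{16}\Big)\frac{\kappa}{B_*^2}.
\]
The identity \eqref{eq:gauss} follows by integration by parts.
\qed

On $\R^3$ write $x_1+ix_2=\rho e^{i\phi}$ and $\sigma=\rho^2$. Define the ring operator by
\begin{gather*}
\cR(\La,\nu)=(D_1+\nu x_2)^2+(D_2-\nu x_1)^2+(D_3-\La\sigma/2)^2-\La\beta(\sigma),\\
\beta(\sigma)=\tfrac1{16}(5+15\sigma-5\sigma^2+\sigma^3)-(\sigma-1)^4 .
\end{gather*}
One checks that $\rho-\beta(\sigma)=(\sigma-1)^4-(\rho-1)^4(\rho^2+4\rho+5)/16$. Hence
\begin{equation}
\label{eq:beta}
\tfrac12(\sigma-1)^4\leq\rho-\beta(\sigma)\leq(\sigma-1)^4 .
\end{equation}
Consider $u=e^{i\ell\phi+i\xi_3x_3}\rho^{-1/2}v(\rho)$ with $\ell\in\Z$ and $v\in C_0^{\infty}(0,\infty)$, and put $w=\La\sigma/2-\xi_3$, so that $dw/d\rho=\La\rho$. Integration by parts shows that the radial part of the quadratic form of $\cR(\La,\nu)$ is
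\begin{equation}
\label{eq:radial}
\int_0^{\infty}\Big\{|v'+wv|^2+\Big(\frac{(\ell-\nu\sigma)^2-1/4}{\sigma}+\La(\rho-\beta(\sigma))\Big)|v|^2\Big\}d\rho .
\end{equation}

\begin{lem}
\label{lem:ring}
There are $C$, $\La_0$ such that, for all $\nu\in\R$,
\begin{align}
\label{eq:ring1}
\cR(\La,\nu)&\geq-C\min(1,\La),&&\La>0,\\
\label{eq:ring2}
\cR(\La,\nu)&\geq\dist(\nu,\Z)^2-\tfrac14-C(1+|\nu|)\La^{-1/5},&&\La\geq\La_0 .
\end{align}
Fix a real $\chi\in C_0^{\infty}(1/2,2)$ equal to $1$ near $1$. If $\nu=\ell\in\Z$, $\La\geq1$, $\xi_3=\La/2$ and
\begin{equation}
\label{eq:test}
v=\chi(\rho)\exp\big(-\La(\rho-1)^2(\rho+2)/6\big),
\end{equation}
then \eqref{eq:radial} is at most $\big(-1/4+C(1+\nu^2)\La^{-1/2}\big)\int|v|^2d\rho$.
\end{lem}
\noindent
Proof: We may fix $\ell$ and $\xi_3$. Take a smooth partition $\chi_1(\rho)^2+\chi_2(\rho)^2=1$ with $\chi_1=0$ for $\rho\leq1/8$ and $\chi_2=0$ for $\rho\geq1/4$. The function $e=\chi_1'^2+\chi_2'^2$ is bounded and supported in $[1/8,1/4]$, and
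\[
(\cR u,u)=\sum_{i=1,2}((\cR-e)\chi_iu,\chi_iu).
\]
For $\rho\leq1/4$ we have $\beta\leq-1/8$ by \eqref{eq:beta}. So the term $i=2$ is non-negative for large $\La$.

For $i=1$ we use \eqref{eq:radial} and bound the coefficient of $|v|^2$, diminished by $e$, on $\rho\geq1/8$. Where $|\sigma-1|\geq\La^{-1/5}$ it is at least $-16+\La^{1/5}/2-C\geq0$. Elsewhere $e=0$ and it is at least $(\dist(\nu\sigma,\Z)^2-1/4)/\sigma$. This last quantity is at least $-1/2$. It is also at least the right-hand side of \eqref{eq:ring2}, because $\dist(\cdot,\Z)^2$ is bounded and Lipschitz. That right-hand side is negative, so both bounds follow for $\La\geq\La_0$. For $\La\leq\La_0$ we use $\cR\geq-\La\sup\beta$.

For \eqref{eq:test} we have $w=\La(\sigma-1)/2$. So $v'+wv$ is supported in ${\rm supp}\,\chi'$ and is exponentially small. The mean of $|\rho-1|^j$ with respect to $|v|^2d\rho$ is $O(\La^{-j/2})$. Together with \eqref{eq:beta} this gives the last assertion.
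\qed

For $r>0$ let $\cR_r(\La,\nu)$ be $r^{-2}\cR(\La,\nu)$ acting in the variable $x/r$, that is
\[
\cR_r(\La,\nu)=\Big(D_1+\frac{\nu x_2}{r^2}\Big)^2+\Big(D_2-\frac{\nu x_1}{r^2}\Big)^2+\Big(D_3-\frac{\La\sigma}{2r^3}\Big)^2-\frac{\La}{r^2}\beta\Big(\frac{\sigma}{r^2}\Big).
\]

\section{Estimate $(A_{\eta}u,u)$}

Let $Q$, $k$, $q$ be as in Theorem \ref{thm:C}, and let $a=q+2\geq3$, $N=40a$. For $z=(z_0,z')\in\R^{1+k}$ put
\begin{gather*}
h=z_0^2,\qquad r=h^a,\qquad \omega^2=1+z_1^2/h^2,\qquad \Theta=\frac{k+1}{4r^2}-\omega^2,\\
\La=\eta r^{11},\qquad \nu_0=\eta h^N,\qquad \nu_j=\nu_0z_j/h\quad(1\leq j\leq k).
\end{gather*}
Define
\begin{equation}
\label{eq:A}
\begin{split}
A_{\eta}={}&\sum_{j=0}^k\cR_r(\La,\nu_j)+\cL\big(\eta r^2,\,2\eta r^2\Theta x_1^2\big)+\cL\big(\eta h^{N/2+1},\,\tfrac19\eta h^2\omega^2x_1^4\big)\\
&+\cL(\eta,0)+\tfrac23\omega^2\nu_0+\eta h^{2q}Q(z'/h)^2 .
\end{split}
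\end{equation}
Each of the $k+1$ ring operators and each of the three operators $\cL$ acts in its own group of variables, so $d=3k+9$. The first operator $\cL$ will cancel the terms $-1/(4r^2)$ coming from the rings. The second will exclude small $\nu_0$, and the third takes care of $\eta<0$.

All negative powers of $h$ cancel in \eqref{eq:A}. Thus $A_{\eta}=\sum_{j=1}^d(D_j-\eta a_j)^2+\eta b$, where $a_j$, $b$ are polynomials in $(x,z)$ with rational coefficients and $b(0,0)=-1$. We put
\begin{equation}
\label{eq:PQ}
P_Q=-D_t^2+\sum_{j=1}^d(D_j-a_jD_y)^2+bD_y .
\end{equation}
From now on constants may depend on $Q$ and $q$, but not on $\eta$ or $z$.

\begin{pro}
\label{pro:lower}
There are $\delta>0$ and $C$ such that
\[
(A_{\eta}u,u)\geq-C\big(1+G(|\eta|^{1/N})\big)^2\|u\|^2
\]
for all $\eta\in\R$, $|z|\leq\delta$ and $u\in C_0^{\infty}(|x|<2\delta)$.
\end{pro}
\noindent
Proof: For $\eta\leq0$ the form is non-negative, since $b<0$ near the origin. Let $\eta>0$. By continuity we may assume $h>0$. For small $\delta$ we have $1\leq\omega\leq1/h$ and $\Theta>0$. Then all terms of \eqref{eq:A} other than the ring operators are non-negative. By \eqref{eq:ring1} the sum of the ring operators is at least $-Cr^{-2}\min(1,\La)$. We distinguish three cases, recalling that $h\leq\delta^2$ is small.

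Suppose $\nu_0\geq r^{-2}h^{-1}$. Then $\frac23\omega^2\nu_0$ exceeds $Cr^{-2}$, so $A_{\eta}\geq0$.

Suppose $\nu_0\leq r^2h$. If $\eta\leq r^{-9}$, then $\La\leq r^2$ and $A_{\eta}\geq-C$. If $\eta\geq r^{-9}$, we use the second operator $\cL$. For it $B=\eta h^{N/2+1}$ and $\kappa=\eta h^2\omega^2/9$, so that
\begin{equation}
\label{eq:gate}
\kappa/B^2=\omega^2/(9\nu_0).
\end{equation}
Both $\kappa/B^2$ and $\kappa^{1/3}\geq r^{-3}h^{2/3}/3$ are at least $r^{-2}h^{-1}/9$. Hence $A_{\eta}\geq0$ by Lemma \ref{lem:landau}.

Suppose finally $r^2h\leq\nu_0\leq r^{-2}h^{-1}$. Since $h^N=r^{40}$, we have
\[
\eta\geq r^{-36},\qquad \La\geq r^{-25},\qquad |\nu_j|\leq r^{-3}.
\]
So \eqref{eq:ring2} gives $\cR_r(\La,\nu_j)\geq r^{-2}(\dist(\nu_j,\Z)^2-1/4)-C$. By Lemma \ref{lem:landau} the first operator $\cL$ is at least $\Theta-C$. For the second we have $\kappa\leq\eta\leq B^3$, so by \eqref{eq:gate} it is at least $\omega^2/(90\nu_0)$. Adding these bounds we obtain $A_{\eta}\geq I-C$, where
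\[
I=r^{-2}\sum_{j=0}^k\dist(\nu_j,\Z)^2+\omega^2\Big(\frac{2\nu_0}{3}+\frac1{90\nu_0}-1\Big)+\nu_0h^{2q-N}Q(z'/h)^2 .
\]
It remains to treat the case $I<0$. Then
\[
\frac1{90}<\nu_0<\frac32,\qquad \dist(\nu_j,\Z)\leq r\omega\leq h^{q+1},\qquad Q(z'/h)^2\leq90h^{N-2q-2}.
\]
In particular $|\nu_0-1|\leq h^{q+1}$. Let $\ell_j$ be the integer nearest to $\nu_j$, $1\leq j\leq k$. Then
\[
|z_j/h-\ell_j|\leq|z_j/h|\,|1-\nu_0|+h^{q+1}\leq2h^q .
\]
Hence $|\ell|\leq1/(2h)\leq\eta^{1/N}$. On the ball of radius $1/h$ we have $|\nabla Q|\leq Ch^{1-q}$, so $|Q(\ell)|\leq Ch<1$. Since $Q(\ell)$ is an integer, it is $0$. Therefore $\omega\leq2+|\ell_1|\leq2+G(\eta^{1/N})$. As $I\geq-\omega^2$, the proof is complete.
\qed

\begin{pro}
\label{pro:upper}
For every small $\delta>0$ there is $C$ with the following property. Let $\ell\in\Z^k$ satisfy $Q(\ell)=0$ and $|\ell|\geq C$, and put
\begin{equation}
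\label{eq:point}
h=\delta^2/|\ell|,\qquad z=(h^{1/2},h\ell),\qquad \eta=h^{-N}.
\end{equation}
Then there is $\psi\in C_0^{\infty}(|x|<\delta)$ with $\|\psi\|=1$ and $(A_{\eta}\psi,\psi)\leq-\ell_1^2/4+C$. These functions satisfy \eqref{eq:freq} uniformly in $\ell$.
\end{pro}
\noindent
Proof: We have $\nu_0=1$, $\nu_j=\ell_j$, $\omega^2=1+\ell_1^2$ and $\La=r^{-29}$. The last term of \eqref{eq:A} vanishes. We take for $\psi$ a normalized product with one factor for each group of variables. All cutoff functions are real, of class $\gamma^{(2)}$ and independent of $\ell$.

For the $j$-th ring we take $e^{i\nu_j\phi+i\La x_3/2}\rho^{-1/2}v(\rho)$ with $v$ as in \eqref{eq:test}. We evaluate it at $x/r$ and multiply by a cutoff function of $x_3$ with small support. This cutoff adds a constant to the Rayleigh quotient. By Lemma \ref{lem:ring} the quotient is at most $-1/(4r^2)+C$.

For each $\cL(B,U)$ we take $\chi e^{-Bx_1^2/2}$, where $\chi$ has small support and equals $1$ near $0$. In all three cases $1/h\leq B\leq\eta$. The means of $x_1^2$ and $x_1^4$ for the weight $e^{-Bx_1^2}$ are $1/(2B)$ and $3/(4B^2)$, and the cutoff changes them by exponentially small amounts. By \eqref{eq:gauss} and \eqref{eq:gate} the three quotients are $\Theta$, $\omega^2/12$ and $0$, up to $O(1)$. Altogether
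\[
(A_{\eta}\psi,\psi)\leq-\frac{k+1}{4r^2}+\Theta+\frac{\omega^2}{12}+\frac{2\omega^2}{3}+C=-\frac{\omega^2}4+C .
\]

The normalizing constant is $O(\eta^C)$. The cutoff functions vary on scales at least $r\geq\eta^{-1/2}$, and the frequency $\La/(2r)$ in $x_3$ is at most $\eta$. The remaining factors are holomorphic and bounded within distance $\eta^{-1/2}$ of the support, because $B$, $\La/r^2$ and $\nu_j^2/r^2$ are at most $\eta$. This gives \eqref{eq:freq}.
\qed

\section{Growth of solutions and integer zeros}

\noindent
Proof of Theorem \ref{thm:C}: We first check that $P_Q\in{\mathcal P}$. We have $p=-\tau^2+\sum\phi_j^2$ with $\phi_j=\xi_j-a_j\eta$. The differentials $d\tau$, $d\phi_j$ are linearly independent, so \eqref{eq:exact} holds. The Hessian is the sum of $-\tau^2$ and a non-negative form in the other symplectic variables. This gives the required properties of $F_p$ (see \cite{Ho1}). Along a null bicharacteristic outside $\Sigma$ the variable $\tau$ is a non-zero constant, so there is no limit point on $\Sigma$.

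Next, $P_{sub}=b\eta$ is real, and ${\rm Tr}^+F_p$ is the sum of the positive eigenvalues of the matrix $i(\{\phi_j,\phi_l\})$. This is $|\eta|$ times the sum of the lengths of the magnetic fields of the separate groups of variables. If $\rho_j$ is the radial variable of the $j$-th ring, then near the origin
\[
{\rm Tr}^+F_p\geq|\eta|\Big(\sum_{j=0}^kr^8\rho_j+r^2+h^{N/2+1}+1\Big)\geq-b|\eta|=|P_{sub}|,
\]
because $r^9\beta(\rho_j^2/r^2)\leq r^8\rho_j$ by \eqref{eq:beta}. This is \eqref{eq:IPH}.

Let $v$ be as in Lemma \ref{lem:well}. The energy $\|\dif_tv\|^2+(A_{\eta}v,v)$ equals $\|\psi\|^2$ for all $t$. Proposition \ref{pro:lower} then gives
\[
\|\dif_tv\|\leq\|\psi\|+C\big(1+G(|\eta|^{1/N})\big)\|v\|,\qquad |t|\leq\delta .
\]
So Lemma \ref{lem:well} applies with $M(\la)=\exp\big(C(1+G(\la^{1/N}))\big)$. This proves both assertions on well-posedness.

Conversely, suppose that the problem is not ill-posed, so that \eqref{eq:apriori} holds with some $\Omega$. Choose a small $\delta$ such that $\Omega$ contains all points with $|t|,|x|,|y|,|z|\leq2\delta$. Let $\ell$ be an integer zero of $Q$ with $|\ell_1|$ large, and take $\eta$, $\psi$ from Proposition \ref{pro:upper}. For every $z$ solve
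\[
\dif_t^2v+A_{\eta}v=0,\qquad v(0)=\psi,\qquad \dif_tv(0)=|\ell_1|\psi/3 .
\]
Then $u=e^{i\eta y}v$ is a smooth solution of $P_Qu=0$ whose data satisfy \eqref{eq:freq}. At the point $z$ of \eqref{eq:point} the energy of $v$ is at most $\ell_1^2/9-\ell_1^2/4+C\leq0$. There $F(t)=\|v(t)\|^2$ satisfies $F''\geq4\|\dif_tv\|^2$, and hence $FF''\geq F'^2$. Thus $\log F$ is convex and $\|v(\delta)\|\geq e^{\delta|\ell_1|/3}$. Since $v(\delta)$ is supported in $|x|\leq2\delta$, we obtain $\sup_{\Omega}|u|\geq e^{\delta|\ell_1|/3}/C$.

Recall that $\eta=\delta^{-2N}|\ell|^N$. In the $C^{\infty}$ case \eqref{eq:apriori} gives $|\ell_1|\leq C\log|\ell|$, so $G(R)=O(\log R)$. In the Gevrey case with $s\geq4$ it gives $|\ell_1|\leq C|\ell|^{N/s}$, so $s\vartheta\leq N$. The last inequality is trivial for $s<4$. This proves both assertions on ill-posedness.
\qed

\noindent
Proof of Corollary \ref{cor:gap}: We use the following facts on Pell's equation (see \cite{Da}; the use of the congruence goes back to Julia Robinson). For an integer $n\geq2$, the integer solutions of $X^2-(n^2-1)Y^2=1$ are $(\pm X_i,Y_i)$, $i\in\Z$, where $X_i+Y_i\sqrt{n^2-1}=(n+\sqrt{n^2-1})^i$. They satisfy
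\[
Y_i\equiv i\pmod{n-1},\qquad n^{|i|}\leq X_i\leq(2n)^{|i|}.
\]
Take $k=4$ and
\[
Q(\ell)=(\ell_1-\ell_2^2-2)^2+\big(\ell_3^2-(\ell_1^2-1)(\ell_2+(\ell_1-1)\ell_4)^2-1\big)^2 .
\]
At an integer zero we have $n=\ell_1=\ell_2^2+2$ and $|\ell_3|=X_i$ with $i\equiv\ell_2\pmod{\ell_2^2+1}$. Since $\ell_2^2+1\geq2|\ell_2|$, this forces $|i|\geq|\ell_2|$ and so $|\ell_3|\geq2^{|\ell_2|}$. Hence $G(R)\leq2+(\log_2R)^2$ and $\vartheta=0$.

On the other hand, for each $j\geq1$ the choice $i=\ell_2=j$ gives a zero with $\ell_1=j^2+2$ and $\log|\ell|\leq Cj\log(j+1)$. So $G(R)$ is not $O(\log R)$. The assertion follows from Theorem \ref{thm:C}.
\qed

\noindent
Proof of Corollary \ref{cor:undec}: By the theorem of Davis, Putnam, Robinson and Matiyasevich (\cite{Da,Ma}), there is a polynomial $Q_0(e,\ell_2,\ldots,\ell_k)$ over $\Z$ such that the set of $e\in\N$ for which $Q_0(e,\cdot)$ has an integer zero is not recursive. Regard $Q_e=Q_0(e,\cdot)$ as a polynomial in $\ell_1,\ldots,\ell_k$ which does not depend on $\ell_1$, and take $q=\deg Q_0$. If $Q_e$ has no integer zero, then $G=0$. Otherwise $G(R)\geq R-C$. By Theorem \ref{thm:C}, the Cauchy problem for $P_{Q_e}$ is well-posed in $C^{\infty}$ exactly when $Q_e$ has no integer zero. The coefficients of $P_{Q_e}$ are computed from $e$ by \eqref{eq:A}, and the dimension $4k+12$ does not depend on $e$. An algorithm for well-posedness would therefore decide a non-recursive set.
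\qed

\end{document}
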